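\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sD}{\mathcal D}
\newcommand{\sA}{\mathcal A}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

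\title{Exact periods of motivic de Rham bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishnamoorthy and Sheng showed that a motivic de Rham bundle over a curve is periodic modulo almost all primes. We extend this to bases of any dimension and compute the periods. A parabolic Gau{\ss}-Manin system has period one, and the minimal periods of its irreducible factors are, up to a permutation, the residue degrees of the prime in their trace fields. No permutation is needed in rank at most two. Over a punctured line we give a necessary and sufficient condition for periodicity. We also show that the periodic de Rham conjecture, as stated for filtered objects over open curves, is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Picard-Fuchs equation is acted on by two kinds of Frobenius. Modulo $p$, one can grade it by the Hodge filtration and then apply the inverse Cartier transform $C^{-1}$ of Ogus-Vologodsky \cite{OV}. Over $\C$, one can conjugate its monodromy by a Frobenius element of a Galois group. Krishnamoorthy and Sheng \cite{KS} proved that, over a curve, the first operation returns to its starting point after a number of steps bounded independently of $p$. In this article we compute that number, over any base, by comparing the two operations.

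We first fix the terminology. Let $X$ be a connected smooth projective complex variety, $D\subset X$ a simple normal crossing divisor, and $U=X-D$. A \emph{de Rham bundle} over $U$ is a vector bundle with an integrable connection and a finite, effective, Griffiths transverse filtration by subbundles. For a smooth projective morphism $\pi\colon Y\to U$, the \emph{Gau{\ss}-Manin system} $H^n_{dR}(Y/U)$ is an example. A de Rham bundle is \emph{motivic} if, over a dense open subset, it is isomorphic to a flat subbundle of a Gau{\ss}-Manin system with the induced filtration. Such a bundle $V$ has a canonical parabolic extension $\bar V$ to $(X,D)$.

Any finite collection of these objects spreads out over a finitely generated subring $A\subset\C$ which is smooth over $\Z$. By a \emph{point} $s$ we mean a homomorphism $A\to k$ to an algebraically closed field of characteristic $p>0$, together with a lifting $A\to W_2(k)$. A statement holds for \emph{almost all} $s$ if it holds for all points of a suitable $A$.

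\begin{definition}[after \cite{LSZ19,KS}]\label{def:periodic}
The reduction $V_s$ of a de Rham bundle, parabolic or not, \emph{has period} $f\geq1$ if there are de Rham bundles $M_0=V_s,M_1,\dots,M_{f-1}$ of level $\le p-1$ and isomorphisms of flat bundles
$$
C^{-1}\Gr M_{j}\cong M_{j+1}\qquad (j\in\Z/f).
$$
We call $V$ \emph{periodic} if $V_s$ has a period for almost all $s$, bounded independently of $s$.
\end{definition}

For curves, the following is \cite[Theorem 1.3]{KS}.

\begin{theorem}\label{thm:periodic}
Let $U=X-D$ have any dimension. If $V$ is a motivic de Rham bundle over $U$, then $\bar V$ is periodic, and hence so is $V$.
\end{theorem}

To describe the periods, let $\pi\colon Y\to U$ be smooth and projective, and set $H=H^n_{dR}(Y/U)$ and $\HH=R^n\pi_*\Q$. Write
$$
\HH\otimes\C=\bigoplus_{i\in I}\LL_i^{\oplus m_i},
$$
with the $\LL_i$ irreducible and pairwise non-isomorphic. Each $\LL_i$ underlies a motivic de Rham bundle $V_i$, unique up to a shift of the filtration. Let $K_i\subset\C$ be the number field generated by the traces of the monodromy of $\LL_i$. The compositum $K$ of the $K_i$ is Galois over $\Q$, and $G=\Gal(K/\Q)$ acts on $I$ by conjugating local systems. We take $A\supset\sO_K$. Then $s$ determines a prime $\mathfrak p$ of $K$ and an arithmetic Frobenius $\Frob_s\in G$. The $\Frob_s$-orbit of $i$ has length
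$$
f_i(s)=[\sO_{K_i}/(\mathfrak p\cap K_i):\mathbb F_p].
$$
Our main result is the following.

\begin{theorem}\label{thm:periods}
For almost all $s$ there is a permutation $\varphi_s$ of $I$ with the following properties.
\begin{itemize}
\item[(i)] As parabolic flat bundles, $C^{-1}\Gr\bar H_s\cong\bar H_s$ and $C^{-1}\Gr\bar V_{i,s}\cong\bar V_{\varphi_s(i),s}$.
\item[(ii)] $\bar V_{i,s}$ has period $f$ if and only if $\varphi_s^f(i)=i$.
\item[(iii)] $\varphi_s=c_s\Frob_s c_s^{-1}$ for a permutation $c_s$ of $I$ which preserves ranks and multiplicities.
\end{itemize}
Consequently the minimal periods of the $\bar V_{i,s}$ are the numbers $f_i(s)$, $i\in I$, in some order. The least integer which is a period of $\bar V_{i,s}$ for all $i$ and almost all $s$ is the exponent of $G$.
\end{theorem}

Note that (ii) allows arbitrary intermediate filtrations in Definition \ref{def:periodic}. In \cite[\S5]{KS}, the period obtained for $\bar H$ over a curve is $\phi(N\cdot(N-2)!)$, where $N$ is the degree of a semistable base change. A further factor $(\sum m_i)!$ is used for the summands, and the optimal period is left as a question. It is also asserted there that $\bar H$ need not have period one. The obstruction proposed is a boundary point whose only nonzero weight is $1/N$ with $N\ge3$. This can occur for a summand, but not for $\bar H$, whose local monodromy is rational.

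One would like to remove $c_s$. We can do so in two situations.

\begin{theorem}\label{thm:reciprocity}
Fix $i\in I$ and assume one of the following.
\begin{itemize}
\item[(a)] For one $x\in U(\C)$, the center of $\End(\HH)$ acts on $H^n(Y_x,\Q)$ by algebraic correspondences. This is so if $n=1$, or if the Hodge conjecture holds for $Y_x\times Y_x$.
\item[(b)] Every Galois conjugate of $\LL_i$ has at most two nonzero Hodge numbers. This is so if $\LL_i$ has rank at most two.
\end{itemize}
Then, for almost all $s$,
\begin{equation}\label{eq:reciprocity}
C^{-1}\Gr\bar V_{i,s}\cong\bar V_{\Frob_s(i),s},
\end{equation}
and the minimal period of $\bar V_{i,s}$ is $f_i(s)$.
\end{theorem}

We have not proved \eqref{eq:reciprocity} in general. It would imply the Grothendieck-Katz conjecture for all summands of Gau{\ss}-Manin connections (Remark \ref{rem:open}), which is recorded as open in \cite{EG26}.

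We next ask how far the hypothesis of motivicity can be weakened. Over a punctured line, with no condition imposed at the punctures, there is a complete answer.

\begin{theorem}\label{thm:line}
Let $U\subset\A^1_\C$ be a nonempty open subset and $V=(V,\nabla,Fil)$ a de Rham bundle over $U$. The following are equivalent:
\begin{itemize}
\item[(i)] $V$ is periodic;
\item[(ii)] $V_s$ has period $3$ for almost all $s$;
\item[(iii)] for almost all $s$, $(V,\nabla)_s$ is the inverse Cartier transform of some graded Higgs bundle.
\end{itemize}
In rank two, these hold if and only if $(V,\nabla)_s$ has nilpotent $p$-curvature for almost all $s$.
\end{theorem}

Thus the compactification is essential in Theorem \ref{thm:periods}. Moreover, condition (iii) does not involve $Fil$. This conflicts with \cite[Conjecture 1.4]{KS}, which predicts that an irreducible periodic de Rham bundle over a curve is motivic. It also conflicts with the extension conjecture of \cite[\S4]{KS}, which predicts that its canonical parabolic extension is periodic. Both conjectures fail already in period one.

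\begin{proposition}\label{prop:counter}
Over $\mathbb P^1-\{0,1,\infty\}$ there is an irreducible de Rham bundle of rank two which has period one at almost all $s$, is not motivic, and has a non-periodic canonical parabolic extension.
\end{proposition}

In this example the connection is motivic and the filtration is not. If \cite[Conjecture 1.4]{KS} is weakened to a statement about the underlying connection, then Theorem \ref{thm:line} shows that, in rank two over punctured lines, it is equivalent to the nilpotency conjecture recalled in \cite[\S1]{KS}. We do not decide this weaker statement, nor the parabolic version in \cite[\S6]{KS}.

Let us indicate what is taken from earlier work. Period one for smooth or semistable families is due to Faltings \cite{Fa} and Lan-Sheng-Zuo \cite{LSZ19}. Periodicity of summands over curves is due to Li-Sheng \cite{LS} in the semistable case and to \cite{KS} in general. Esnault-Groechenig \cite{EG20} obtained periodicity of rigid connections by letting the flow permute a finite set. In \cite{EG26} they identify crystalline Frobenius with Frobenius on the Betti coefficients for \emph{privileged} local systems with vanishing $p$-curvature; this is the closest precedent for \eqref{eq:reciprocity}. The idea of studying the isotypic decomposition through the motivic nature of the fixed part appears in Andr\'e \cite{An}. Our proof applies the crystalline comparison theorem to the center of $\End(\HH)$. This determines the cycle type of the flow without any assumption on algebraic cycles, and it makes no use of stability.

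The sections have the following contents.
\begin{itemize}
\item Section \ref{sec:flows} recalls parabolic flows and proves a lower bound for periods.
\item Section \ref{sec:GM} shows that $\bar H$ has period one.
\item Section \ref{sec:main} proves Theorems \ref{thm:periodic}--\ref{thm:reciprocity}.
\item Section \ref{sec:line} proves Theorem \ref{thm:line} and Proposition \ref{prop:counter}.
\end{itemize}

{\bf Notations.}
\begin{itemize}
\item $W=W(k)$, with Frobenius $\sigma$. A hat denotes $p$-adic completion.
\item $Q\subset\C$ is the fraction field of $A$. We enlarge $A$ finitely many times, so $p$ may be assumed to exceed any constant fixed in advance.
\item An object and its spreading-out are denoted by the same letter.
\end{itemize}

\section{Periodic flows: the parabolic setting in any dimension}\label{sec:flows}

Let $D_1,\dots,D_l$ be the components of $D$, and let $N$ be a sufficiently divisible positive integer, invertible in $A$. The root stack
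$$
\sX=X[D_1/N,\dots,D_l/N]
$$
is a smooth proper tame Deligne-Mumford stack. It contains $U$ as the complement of a normal crossing divisor $\sD=\sum\sD_j$. A \emph{parabolic flat bundle} is a vector bundle on $\sX$ with an integrable logarithmic connection whose residues are nilpotent. A \emph{parabolic de Rham bundle} has in addition a finite, effective, Griffiths transverse filtration by subbundles. Its associated graded is a logarithmic Higgs bundle on $\sX$. For curves these are the adjusted parabolic objects of \cite{KS}, by the correspondence of \cite{IS} and \cite[\S2]{KS}.

We use the description of $C^{-1}$ by exponential twisting \cite{LSZ15,LSYZ}. Let $(E,\theta)$ be a logarithmic Higgs bundle on $\sX_s$, nilpotent of exponent $\le p-1$. On an affine \'etale chart, choose a $\sigma$-linear logarithmic lifting $F$ of the absolute Frobenius. On this chart
\begin{equation}\label{eq:cartier}
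C^{-1}(E,\theta)=\Big(F^*E,\ \nabla_{can}+\frac{dF}{p}(F^*\theta)\Big).
\end{equation}
The objects given by two liftings are identified by $\exp(h(F^*\theta))$, where $h$ is the logarithmic derivation given by their difference divided by $p$. The construction is \'etale local, so it makes sense on $\sX_s$; see also \cite{LYZ,SSW}. By \eqref{eq:cartier}, the functor $C^{-1}$ is additive and faithful. Since the gluing maps are unipotent,
\begin{equation}\label{eq:det}
\det C^{-1}(E,\theta)\cong(\det E)^{\otimes p}.
\end{equation}

The next lemma shows that other choices of intermediate filtrations cannot shorten a period.

\begin{lemma}\label{lem:lower}
Let $(P_i)_{i\in I}$ be nonzero parabolic de Rham bundles of level $\le p-1$ on $\sX_s$, and let $\varphi$ be a permutation of $I$. Suppose that $C^{-1}\Gr P_i\cong P_{\varphi(i)}$ as flat bundles, and that there is no nonzero horizontal map $P_i\to P_j$ for $i\ne j$. Then $P_i$ has period $f$ if and only if $\varphi^f(i)=i$.
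\end{lemma}

\begin{proof}
If $\varphi^f(i)=i$, take $M_j=P_{\varphi^j(i)}$.

For the converse, let $\alpha\colon P\to M$ be any nonzero horizontal map between de Rham bundles of level $\leq p-1$. As the filtrations are finite, there is a largest integer $b$ such that $\alpha(Fil^aP)\subset Fil^{a+b}M$ for all $a$. The induced maps $\Gr^aP\to\Gr^{a+b}M$ commute with the Higgs fields. They are not all zero, since otherwise $b+1$ would have the same property. Applying the faithful functor $C^{-1}$, we obtain a nonzero horizontal map $C^{-1}\Gr P\to C^{-1}\Gr M$.

Now let $M_0=P_i,M_1,\dots,M_{f-1}$ be as in Definition \ref{def:periodic}. Starting from the identity of $P_i$, the preceding step gives nonzero horizontal maps $P_{\varphi^j(i)}\to M_j$ for all $j\ge 0$. For $j=f$ the target is $P_i$, so $\varphi^f(i)=i$.
\end{proof}

\section{Parabolic Gau{\ss}-Manin systems}\label{sec:GM}

Let $\pi\colon Y\to U$ be smooth and projective of relative dimension $d$, and keep the notation of Theorem \ref{thm:periods}. By Deligne \cite[Proposition 1.13]{De87}, each $\LL_i$ carries a polarizable complex variation of Hodge structure, unique up to shift. Moreover there is a decomposition of variations
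\begin{equation}\label{eq:decomp}
H=\bigoplus_{i\in I}V_i\otimes W_i,
\end{equation}
where $W_i$ is constant of dimension $m_i$. We normalize $V_i$ so that its lowest Hodge degree is $0$. Let $e_i$ be the projector onto the $i$-th summand. It is horizontal and preserves the filtration.

The local monodromies of $\HH$ are quasi-unipotent, and we take $N$ such that their $N$-th powers are unipotent. On the charts of $\sX$, Deligne's extensions with nilpotent residues \cite{De70} glue by uniqueness. The Hodge filtration extends by subbundles, by the nilpotent orbit theorem \cite{Sch}. This defines the \emph{canonical parabolic extensions} $\bar H$ and $\bar V_i$. The decomposition \eqref{eq:decomp} extends to them. Since $\HH$ contains a lattice, $(\det\bar H)^{\otimes2}$ is trivial.

We shall need semistable reduction only at the generic points of the boundary. For each $j$, choose an affine \'etale chart $T_j^0\to\sX$ on which the boundary is a nonempty smooth divisor $\{t=0\}$ lying over $\sD_j$. Apply the semistable reduction theorem in residue characteristic zero \cite{KKMS} at a generic point of this divisor. It gives an integer $e\geq1$ and an affine open subset $T_j\subset T_j^0[t^{1/e}]$ with two properties. First, the divisor $\Delta_j=\{t^{1/e}=0\}$ in $T_j$ is nonempty. Second, the pullback of $Y$ to $T_j-\Delta_j$ extends to a projective semistable family $Y_j\to T_j$. After shrinking $T_j$, the $n$-th logarithmic de Rham cohomology of $Y_j/T_j$ is locally free with nilpotent residue \cite{St}. It is therefore the pullback of $\bar H$.

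\begin{setup}\label{setup}
We spread out all of the above over $A$, including the isomorphisms, so that:
\begin{itemize}
\item[(1)] the geometric fibers of $X$ and of each $D_j$ are irreducible, and those of each $\Delta_j$ are nonempty;
\item[(2)] the relative Hodge cohomology sheaves of $\pi$ are locally free, and the Hodge to de Rham spectral sequence degenerates;
\item[(3)] every residue characteristic $p$ exceeds $2d+2$, is unramified in $K$, and is prime to $N$ and to the integers $e$;
\item[(4)] for $i\ne j$ and all $s$, there is no nonzero horizontal map $\bar V_{i,s}\to\bar V_{j,s}$.
\end{itemize}
\end{setup}

To justify (4), put $\mathcal E=\mathcal Hom(\bar V_i,\bar V_j)$. The horizontal maps form the kernel of
$$
\nabla\colon H^0(\sX,\mathcal E)\to H^0(\sX,\mathcal E\otimes\Omega^1_{\sX/A}(\log\sD)).
$$
After localizing $A$, both terms are finite free modules whose formation commutes with base change. The map is injective over $\C$, so it is split injective after a further localization.

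For each point $s$ we choose an \emph{injective} homomorphism
$$
\tau\colon A\to W
$$
lifting $A\to W_2(k)$. To find one, take \'etale coordinates on $\Spec A$ near $s$ and lift their values to elements of $W$ which are algebraically independent over $\Q$. This is possible because cosets of $p^2W$ are uncountable. By \'etaleness the choice extends to $A$. The extension is injective because $A$ is a domain algebraic over the ring generated by the coordinates. Objects over $W$ are obtained by base change along $\tau$.

We recall the theorem of Faltings \cite[Theorem 6.2]{Fa}, which applies by (2) and (3). Let $F$ be a Frobenius lifting on the completion of an affine \'etale chart of $U_W$. Then the crystalline Frobenius is a horizontal map $\Phi_F\colon F^*H\to H$ satisfying
$$
\Phi_F(F^*Fil^a)\subset p^aH,\qquad \sum_ap^{-a}\Phi_F(F^*Fil^a)=H.
$$
By \cite[Proposition 3.3]{LSZ19}, the reductions modulo $p$ of the maps $p^{-a}\Phi_F$ on $F^*\Gr^aH$ glue to an isomorphism of flat bundles on $U_s$,
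$$
\psi\colon C^{-1}\Gr H_s\xrightarrow{\ \sim\ }H_s.
$$

\begin{proposition}\label{prop:one}
The map $\psi$ extends to an isomorphism $C^{-1}\Gr\bar H_s\cong\bar H_s$ of parabolic flat bundles on $\sX_s$.
\end{proposition}

\begin{proof}
Fix $j$. Choose a Frobenius lifting $F$ on $\hat T_j^0$ with $F(t)=t^p$, and extend it to $\hat T_j$ by $F(t^{1/e})=t^{p/e}$. The completed logarithmic de Rham cohomology of $Y_j/T_j$ is the logarithmic crystalline cohomology of $Y_{j,s}$ over $\hat T_j$ \cite[Theorem 6.4]{Kato}. By functoriality of the latter, $\Phi_F$ extends across $\Delta_j$ to a map $F^*\bar H\to\bar H$ on $\hat T_j$.

A section of $\bar H/p^a$ on $\hat T_j$ which vanishes off $\Delta_j$ is zero, because $t^{1/e}$ is a nonzerodivisor modulo $p^a$. Hence $\Phi_F(F^*Fil^a\bar H)\subset p^a\bar H$ on all of $\hat T_j$. By \eqref{eq:cartier}, this says that the pullback of $\psi$ to $T_{j,s}$ has no pole along $\Delta_{j,s}$.

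The map $T_{j,s}\to\sX_s$ is flat, and its image contains the generic point of $\sD_{j,s}$. So $\psi$ is regular at that point. Thus $\psi$ is defined outside codimension two on the smooth stack $\sX_s$, and it extends to a horizontal map on $\sX_s$.

By \eqref{eq:det}, $\det\psi$ is a nonzero section of $(\det\bar H_s)^{\otimes(1-p)}$. This line bundle is trivial, as $p$ is odd. Since $H^0(\sX_s,\sO)=k$, the section vanishes nowhere.
\end{proof}

\section{The sharp de Rham periodicity theorem}\label{sec:main}

We keep Setup \ref{setup} and fix $x\in U(\C)$. Regard $\sA_B=\End(\HH)$ as a subalgebra of $\End H^n(Y_x,\Q)$, and let $Z$ be its center. The algebra $Z$ acts on $\LL_i^{\oplus m_i}$ through a homomorphism $\chi_i\colon Z\to\C$. The map $i\mapsto\chi_i$ is an $\mathrm{Aut}(\C)$-equivariant bijection $I\to\Hom(Z,\C)$. An irreducible local system is determined by its traces, so comparing stabilizers gives $\chi_i(Z)=K_i$. Let $\varepsilon_i\in Z\otimes K$ be the idempotent belonging to $\chi_i$. Then
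\begin{equation}\label{eq:galois}
(1\otimes\gamma)\varepsilon_i=\varepsilon_{\gamma(i)}\qquad(\gamma\in G).
\end{equation}

Choose a smooth projective compactification $P$ of $Y\times_UY$. Enlarge $A$ so that $x$ is a section, $P$ is smooth and projective over $A$, and the inclusion $Y_x\times Y_x\subset P$ is defined over $A$. Let $\Phi_x$ be the crystalline Frobenius on $H^n_{dR}(Y_x/Q)\otimes_{Q,\tau}W[1/p]$.

\begin{proposition}\label{prop:center}
There is a permutation $c_s$ of $I$, preserving ranks and multiplicities, such that $\varphi_s=c_s\Frob_sc_s^{-1}$ satisfies
$$
\Phi_x\circ e_i=e_{\varphi_s(i)}\circ\Phi_x\qquad(i\in I).
$$
If $Z$ acts by algebraic correspondences defined over $Q$, one may take $c_s=\mathrm{id}$.
\end{proposition}

\begin{proof}
In each of Betti, \'etale and de Rham cohomology, restriction, the K\"unneth formula and Poincar\'e duality give a map
$$
r\colon H^{2d}(P)(d)\to H^{2d}(Y_x\times Y_x)(d)\to\End H^n(Y_x).
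$$
By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{De71}, the image of the first arrow in Betti cohomology is the space of monodromy invariants. So the image of $r$ is $\sA_B$. In de Rham cohomology over $Q$, the image is $\sA_{dR}=\prod_i\End(W_i)$, since this can be checked after tensoring with $\C$.

Let $\bar Q$ be the algebraic closure of $Q$ in $\C$. Extend $\tau$ to an embedding of $\bar Q$ into an algebraic closure of $W[1/p]$. This identifies the geometric $p$-adic \'etale cohomology of $P$ and $Y_x$ with their Betti cohomology tensored with $\Q_p$. Let $B=B_{cris}$. It is a domain containing $W[1/p]$, and its Frobenius $\phi_B$ extends $\sigma$.

The crystalline comparison theorem \cite[Theorem 5.6]{Fa} identifies the \'etale and crystalline cohomology of smooth projective $W$-schemes after tensoring with $B$. It is functorial, and compatible with Frobenius, cup products, Poincar\'e duality and cycle classes. In particular we get an isomorphism
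$$
\beta\colon H^n(Y_x,\Q)\otimes_\Q B\xrightarrow{\ \sim\ }H^n_{dR}(Y_x/Q)\otimes_{Q,\tau}B
$$
carrying $1\otimes\phi_B$ to $\Phi_x\otimes\phi_B$. The comparison commutes with $r$, so
$$
\beta(\sA_B\otimes B)\beta^{-1}=\sA_{dR}\otimes B.
$$

Embed $K$ in $B$ by $\tau$. The centers of these two algebras are $\prod_iB\varepsilon_i$ and $\prod_iBe_i$. As $B$ is a domain, their primitive idempotents are the $\varepsilon_i$ and the $e_i$ respectively. Hence
$$
\beta\varepsilon_i\beta^{-1}=e_{c_s(i)}
$$
for a permutation $c_s$. On either side, the $i$-th idempotent cuts out a factor of the algebra of rank $m_i^2$, and a summand of the cohomology of rank $m_i\cdot\operatorname{rank}\LL_i$. So $c_s$ preserves multiplicities and ranks.

On $K$ we have $\sigma\circ\tau=\tau\circ\Frob_s$. By \eqref{eq:galois},
$$
(1\otimes\phi_B)\circ\varepsilon_i=\varepsilon_{\Frob_s(i)}\circ(1\otimes\phi_B).
$$
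Conjugating by $\beta$ gives the first assertion.

Suppose finally that every $z\in Z$ is induced by an algebraic correspondence over $Q$, and let $z_{dR}$ be its action on de Rham cohomology. Both the complex comparison and $\beta$ carry $z$ to $z_{dR}$. Write $\varepsilon_i=\sum_\nu z_\nu\otimes a_\nu$ with $a_\nu\in K$. The complex comparison gives $e_i=\sum_\nu a_\nu z_{\nu,dR}$. Therefore $\beta\varepsilon_i\beta^{-1}=e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
Take $\varphi_s$ from Proposition \ref{prop:center}, so that (iii) holds. On an affine neighborhood of $x_s$ in $\hat U_W$, choose \'etale coordinates $t_1,\dots,t_m$ vanishing along $x$, and the Frobenius lifting with $F(t_a)=t_a^p$. The fiber of $\Phi_F$ at $x$ is then $\Phi_x$. Hence
$$
\Phi_F\circ F^*e_i-e_{\varphi_s(i)}\circ\Phi_F
$$
is a horizontal section of $\mathcal Hom(F^*H,H)$ which vanishes at $x$. Its Taylor expansion vanishes, because $W$ is a domain of characteristic zero. The coordinate ring of the neighborhood embeds in $W[[t_1,\dots,t_m]]$, so the section is zero.

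Restrict this identity to $F^*Fil^a$, divide by $p^a$ and reduce modulo $p$. We obtain
$$
\psi\circ C^{-1}\Gr(e_i)=e_{\varphi_s(i)}\circ\psi
$$
on a dense open subset of $\sX_s$, and so everywhere. By Proposition \ref{prop:one} and \eqref{eq:decomp}, $\psi$ induces an isomorphism
$$
(C^{-1}\Gr\bar V_{i,s})^{\oplus m_i}\cong\bar V_{\varphi_s(i),s}^{\oplus m_{\varphi_s(i)}}.
$$
Here $m_{\varphi_s(i)}=m_i$, since both $c_s$ and $G$ preserve multiplicities. In the category of parabolic flat bundles on $\sX_s$, idempotents split and the spaces of morphisms are finite dimensional over $k$. So the Krull-Schmidt theorem holds there, and we may cancel the multiplicity. This proves (i).

Statement (ii) follows from Lemma \ref{lem:lower} and Setup \ref{setup}(4). By (ii) and (iii), the minimal period of $\bar V_{c_s(i),s}$ is $f_i(s)$. Since $G$ acts faithfully on $I$, the least common period at $s$ is the order of $\Frob_s$. For any choice of $A$, all but finitely many primes of $K$ lie under a point $s$. By Chebotarev's theorem, every element of $G$ therefore occurs as some $\Frob_s$. This gives the last assertion.
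\end{proof}

In Theorem \ref{thm:periodic} the family may exist only over a smaller open set, so one more step is needed.

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Let $V|_{U'}$ be a subsystem of a Gau{\ss}-Manin system $H$ over a dense open $U'\subset U$. We use the preceding notation for $H$. Then $V|_{U'}=\bigoplus_iV_i\otimes W_i'$ for subspaces $W_i'\subset W_i$ with the induced filtrations.

Let $I_U$ be the set of $i$ for which $\LL_i$ extends to a local system on $U$. It is $G$-stable and contains every $i$ with $W'_i\ne0$. The corresponding part of $\HH$ is a polarizable integral variation whose local system extends to $U$. It extends to $U$ as a variation, by Griffiths' removable singularity theorem \cite[Theorem 9.5]{Gr}. So for $i\in I_U$ the de Rham bundle $V_i$ extends to $U$, and it has a canonical parabolic extension $\bar V_i$ on $\sX$. A filtration by subbundles is determined on a dense open set, so $\bar V=\bigoplus_{i\in I_U}\bar V_i\otimes W_i'$.

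Choose a smooth projective compactification $X'$ of $U'$, with simple normal crossing boundary, which dominates $X$. We take $N$ divisible enough for both compactifications. Let $\sX'$ be the root stack of $X'$, and $\bar V'_i$ the canonical extensions on it. Theorem \ref{thm:periods} gives isomorphisms
\begin{equation}\label{eq:upstairs}
C^{-1}\Gr\bar V'_{i,s}\cong\bar V'_{\varphi_s(i),s}.
\end{equation}

Remove from $X$ a closed subset of codimension at least two. We may then assume that $X'=X$, and that $X-U'$ is a smooth divisor $D\sqcup D''$. The map $\rho\colon\sX'\to\sX$ is now the $N$-th root construction along $D''$, which is faithfully flat. For $i\in I_U$ we have $\rho^*\bar V_i=\bar V_i'$. Also $\rho^*$ commutes with $C^{-1}$, as one sees from \eqref{eq:cartier} by using Frobenius liftings which are logarithmic along $D\sqcup D''$.

Let $i\in I_U$. By \eqref{eq:upstairs}, $\bar V'_{\varphi_s(i),s}$ is a pullback under $\rho$. So along $D''$ its residue is zero, and the stabilizers $\mu_N$ act trivially on its fibers. After localizing $A$, each of the finitely many $\bar V'_j$ has these two properties at $s$ only if it has them over $\C$. Over $\C$ they say that the monodromy around $D''$ is trivial. Hence $\varphi_s(i)\in I_U$.

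By faithful flatness, the restriction of \eqref{eq:upstairs} to $U'_s$ and its inverse are now regular in codimension one on the original stack $\sX_s$. They therefore extend, and $C^{-1}\Gr\bar V_{i,s}\cong\bar V_{\varphi_s(i),s}$ on $\sX_s$. It follows that the exponent of $G$ is a period of $\bar V_s$ for almost all $s$. Restricting the flow to $U_s$ gives the same for $V_s$.
\end{proof}

For Theorem \ref{thm:reciprocity}(b) we use a known construction of abelian schemes; compare Corlette-Simpson \cite{CS}. We include the argument.

\begin{lemma}\label{lem:abelian}
Suppose that every Galois conjugate of $\LL=\LL_i$ has at most two nonzero Hodge numbers. Then there is a projective abelian scheme over $U$ such that the irreducible factors of its first cohomology are exactly the Galois conjugates of $\LL$.
\end{lemma}

\begin{proof}
Every conjugate of $\LL$ has a flat nondegenerate Hermitian form. So $\overline{\gamma(\tr g)}=\gamma(\tr g^{-1})$ for all monodromy operators $g$ and all embeddings $\gamma$ of $K_i$. Thus $K_i$ is totally real or CM. Every Brauer class of a number field is split by a cyclotomic extension. Hence $\LL$ has a model $\LL_E$ over a CM field $E=K_i(\zeta_m)$, with $m\ge3$.

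The conjugate and the dual of $\LL_E$ have the same traces, so they are isomorphic. By Schur's lemma and Hilbert 90, the resulting flat sesquilinear form can be scaled to a Hermitian form $h$ on $\LL_E$.

Let $\mathbb M$ be $\LL_E$ regarded as a $\Q$-local system, so that $\mathbb M\otimes\C=\bigoplus_{\gamma\colon E\to\C}\LL^\gamma$. It contains a lattice, being a direct sum of summands of $\HH$. Choose one $\gamma$ in each conjugate pair. If $\LL^\gamma$ has two nonzero Hodge numbers, they are adjacent, by irreducibility and transversality. So we may shift its Hodge types into $\{(1,0),(0,1)\}$. Give $\LL^{\bar\gamma}$ the conjugate structure. This makes $\mathbb M$ a variation of weight one.

The polarization of $\LL^\gamma$ is a nonzero real multiple of $\gamma(h)$. By weak approximation, there is $\alpha\in E$ with $\bar\alpha=-\alpha$ and with any prescribed signs of $\operatorname{Im}\gamma(\alpha)$ at the chosen embeddings. For the appropriate signs, $\tr_{E/\Q}(\alpha h)$ polarizes $\mathbb M$. By \cite[4.4.3]{De71}, a polarized integral variation of these types over $U$ is the first cohomology of a polarized abelian scheme.
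\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocity}]
In case (a), enlarge $A$ so that the correspondences are defined over $Q$. Then $\varphi_s=\Frob_s$ by Proposition \ref{prop:center}, and Theorem \ref{thm:periods} gives the result. By \eqref{eq:decomp}, the elements of $Z$ are Hodge classes, so the Hodge conjecture for $Y_x\times Y_x$ implies (a). If $n=1$, these classes lie in $H^{2d-1}\otimes H^1$. By hard Lefschetz they are products of a power of a hyperplane class with Hodge classes in $H^1\otimes H^1$. Hence they are algebraic by the Lefschetz $(1,1)$ theorem.

In case (b), apply case (a) to the abelian scheme of Lemma \ref{lem:abelian}. This suffices because the de Rham bundles attached to the conjugates of $\LL_i$ do not depend on the family, up to shift.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that \eqref{eq:reciprocity} holds for all $i\in I$, and that some $V_j$ has zero $p$-curvature at almost all $s$. Fix $\gamma\in G$. The Higgs field of $\Gr V_{\gamma^{-1}(j)}$ then vanishes at all $s$ with $\Frob_s=\gamma$. These points are Zariski dense, so it vanishes over $\C$. Thus every conjugate of $\LL_j$ is unitary. Integrality now forces the monodromy to be finite, as in Katz \cite{Katz}. Removing $c_s$ in general is therefore at least as hard as the $p$-curvature conjecture for summands of Gau{\ss}-Manin connections.
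\end{remark}

\section{Punctured lines and the periodic de Rham conjecture}\label{sec:line}

The point of this section is that a graded Higgs bundle on a punctured line is the associated graded of the \emph{trivial} connection, provided that it degenerates little compared with $p$. We begin with a lemma of linear algebra.

\begin{lemma}\label{lem:jordan}
Let $R$ be a principal ideal domain, $E=\bigoplus_aE^a$ a graded free $R$-module of rank $r$, and $\theta$ an endomorphism of degree $-1$. Suppose that $\delta\ne0$ kills the torsion of $\coker\theta^j$ for all $j$. Then there is a submodule $J$ with
$$
\delta^{2^r-1}E\subset J\subset E,
$$
having a homogeneous basis in which $\theta$ sends each basis vector to a basis vector or to zero.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $m\geq0$ be maximal with $\theta^m\ne0$, and choose $a$ such that $\theta^m\colon E^a\to E^{a-m}$ is nonzero. By the Smith normal form, there are $v\in E^a$ and a linear form $\lambda$ on $E^{a-m}$ such that $\eta=\lambda(\theta^mv)$ divides $\delta$. Extend $\lambda$ by zero to the other degrees.

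The map
$$
(\lambda\theta^m,\lambda\theta^{m-1},\dots,\lambda)\colon E\to R^{m+1}
$$
sends $v,\theta v,\dots,\theta^mv$ to $\eta$ times the standard basis. Let $J_1$ be the span of these vectors, and $E'$ the kernel of the map. Both are graded and $\theta$-stable, and $\delta E\subset J_1\oplus E'$.

Suppose that $y\in E'$ is torsion modulo $\theta^jE'$. Then $\delta y\in\theta^jE$, so $\delta^2y\in\theta^jJ_1\oplus\theta^jE'$, and hence $\delta^2y\in\theta^jE'$. The induction hypothesis, applied to $E'$ and $\delta^2$, gives $J'\supset\delta^{2^r-2}E'$. Take $J=J_1\oplus J'$.
\end{proof}

\begin{proposition}\label{prop:trivial}
Let $R=k[t,1/g]$, and let $(E,\theta\,dt)$ be a graded Higgs bundle of rank $r$ on $\Spec R$. Suppose that a nonzero $\delta\in k[t]$ kills the torsion of every $\coker\theta^j$, and that
$$
p>r(2^rr\deg\delta+1).
$$
Then $(\sO^{\oplus r},d)$ has a Griffiths transverse filtration by subbundles, of level $\le r-1$, whose associated Higgs bundle is isomorphic to $(E,\theta\,dt)$.
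\end{proposition}

\begin{proof}
After closing the gaps in the grading, we may assume that the degrees lie in $[0,r-1]$. Put $\epsilon=\delta^{2^r}$. Take $J$ as in Lemma \ref{lem:jordan}, and let $J_0$ be the $k[t]$-span of its basis. The module $E_0=\epsilon E\cap J_0$ is graded and $\theta$-stable, and
$$
\epsilon J_0\subset E_0\subset J_0,\qquad E_0\otimes_{k[t]}R=\epsilon E\cong E.
$$

Apply the Hermite normal form in each degree. It gives a homogeneous basis of $E_0$ whose matrix $T$ in the basis of $J_0$ is triangular, with diagonal entries dividing $\epsilon$ and all entries of degree $\le\deg\epsilon$. In this basis $\theta$ has matrix $T^{-1}\Theta T$, where $\Theta$ is constant. Its entries are polynomials, since $E_0$ is $\theta$-stable. By Cramer's rule they have degree at most $b=r\deg\epsilon$.

Let $d$ be the trivial connection for this basis. Put
$$
\nabla=d+\theta\,dt,\qquad Fil^a=\bigoplus_{a'\ge a}E_0^{a'}.
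$$
This is a de Rham bundle with associated graded $(E_0,\theta\,dt)$. It remains to show that $\nabla$ is trivial. For a basis vector $v_0$, define $v_{j+1}=-\int\theta v_j\,dt$, integrating term by term. Since $p>r(b+1)$, the integrands have degree at most $p-2$, so the integrals exist. The grading gives $\theta v_{r-1}=0$. Hence $v_0+\dots+v_{r-1}$ is horizontal. These sections are obtained from the basis by a unitriangular matrix, so they form a horizontal basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Clearly (ii) implies (i). The last step of a periodic flow shows that (i) implies (iii).

Assume (iii), and let $r$ be the rank of $V$. We may spread out so that $U=\Spec A[t,1/g]$ with $g$ monic, $V$ is free, and $\nabla(\partial_t)=\partial_t+\Gamma/g$ for a polynomial matrix $\Gamma$. Let $c=\max(1,\deg g,\deg\Gamma)$. On the chosen basis, $\nabla(\partial_t)^m$ has matrix $\Gamma_m/g^m$, where $\Gamma_0=1$ and
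$$
\Gamma_{m+1}=g\Gamma_m'-mg'\Gamma_m+\Gamma\Gamma_m.
$$
So $\deg\Gamma_m\le cm$. The $p$-curvature at $s$ is $\Psi=\Gamma_p/g^p$.

Let $j\le r$. The length of the torsion of $\coker\Psi^j$ is at most the degree of any nonzero minor of $\Gamma_p^j$ whose size equals the rank of $\Gamma_p^j$. It is therefore at most $r^2cp$.

Write $(V,\nabla)_s\cong C^{-1}(E,\theta\,dt)$ with $E$ graded. For the lifting $F(t)=t^p$, formula \eqref{eq:cartier} gives $\nabla(\partial_t)=\partial_t+t^{p-1}F^*\theta$. As $\theta^p=0$, its $p$-curvature is $\partial_t^{p-1}(t^{p-1})F^*\theta=-F^*\theta$. Thus
$$
\coker\Psi^j\cong F^*\coker\theta^j.
$$
Frobenius pullback multiplies lengths by $p$, so the torsion of $\coker\theta^j$ has length at most $r^2c$. Since $\theta^r=0$, a single polynomial $\delta$ of degree at most $r^3c$ kills all these torsion modules. This bound does not depend on $s$. Hence Proposition \ref{prop:trivial} applies to $E$ for almost all $s$.

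We now construct the flow. Put $M_0=V_s$, and let $M_1=C^{-1}\Gr M_0$ carry the trivial filtration. Every vector bundle on $U_s$ is free, so $\Gr M_1\cong(\sO^{\oplus r},0)$ and $C^{-1}\Gr M_1\cong(\sO^{\oplus r},d)$. Let $M_2$ be this flat bundle with the filtration of Proposition \ref{prop:trivial}. Then
$$
C^{-1}\Gr M_2\cong C^{-1}(E,\theta\,dt)\cong(V,\nabla)_s,
$$
which proves (ii).

Finally, (iii) implies that the $p$-curvature is nilpotent, by the formula above. Conversely, let $r=2$ and let the $p$-curvature be nilpotent. By the Ogus-Vologodsky correspondence \cite{OV}, $(V,\nabla)_s\cong C^{-1}(E,\theta\,dt)$ with $\theta^2=0$. Take $E^0=\ker\theta$, and let $E^1$ be a complement, which exists because $U_s$ is an affine curve. This is a grading of $E$, so (iii) holds.
\end{proof}

Theorems \ref{thm:periodic} and \ref{thm:line} show that a motivic connection over a punctured line is periodic for \emph{every} choice of Griffiths transverse filtration. The following choice even keeps the period equal to one.

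\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $H$ be the first de Rham cohomology of the Legendre family $y^2=x(x-1)(x-t)$. It is irreducible. Let $\omega=[dx/y]$, and write $\omega'=\nabla(\partial_t)\omega$. Then $\omega,\omega'$ is a basis of $H$, the Hodge filtration is given by $\sO\omega$, and
$$
t(1-t)\omega''+(1-2t)\omega'-\tfrac14\omega=0.
$$
This equation shows that $\omega',\omega''$ is also a basis over $\mathbb P^1-\{0,1,\infty\}$.

Let $V$ be the flat bundle $H$ with the filtration $Fil^0=H$, $Fil^1=\sO\omega'$, $Fil^2=0$. Both $\Gr V$ and $\Gr H$ are isomorphic to $\sO\oplus\sO$, with Higgs field $dt$ from the first summand to the second. Hence, as flat bundles,
$$
C^{-1}\Gr V_s\cong C^{-1}\Gr H_s\cong H_s=V_s
$$
for almost all $s$. So $V_s$ has period one.

The filtration of an irreducible motivic de Rham bundle is determined by its connection up to shift \cite[Proposition 1.13]{De87}. Since $\sO\omega'\ne\sO\omega$ at the generic point, $V$ is not motivic.

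The Hodge line bundle $Fil^1\bar H$ has positive parabolic degree, because the family is not isotrivial. It maps nontrivially to the line bundle $\Gr^0\bar V$, which therefore also has positive degree. But $\Gr^0\bar V$ is a Higgs subbundle of $\Gr\bar V$. If $\bar V$ were periodic, then $\Gr\bar V$ would be semistable of degree zero by \cite[\S4]{KS}, a contradiction.
\end{proof}

\end{document}
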